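\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\CP}{\mathrm{CP}}

\title{A Tight Bound on the Number of Distinct Cubes and Higher Powers in Circular Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $j$-th power is a concatenation of $j$ copies of a nonempty word.
For linear words of length $n$, the maximum number of distinct $j$-th powers is asymptotic to $n/(j-1)$.
Hamai (2026) showed that the optimal leading coefficient for squares in circular words is $3/2$, and asked for the coefficient when $j\ge3$.
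We prove that it is $(2j+1)/(2j(j-1))$ for every $j\ge3$, which is $7/12$ for cubes.
Binary words attain our bound to within five powers whenever $j-1$ divides $n$.
The answer depends on this divisibility.
For $j\ge4$ and all other lengths the coefficient drops to $1/(j-1)$, and for cubes in words of odd length it is at most $29/50$.
The proof deletes periods from runs until either a count of circuits in Rauzy graphs applies or the word consists of two almost commuting blocks.
\end{abstract}

\section{Introduction}

A \emph{$j$-th power} is a word $x^j$ with $x$ nonempty.
How many different $j$-th powers fit into $n$ letters?
For linear words the leading term is known.
Fraenkel and Simpson~\cite{fs} constructed words with $n-O(\sqrt n)$ squares, and Brlek and Li~\cite{bl} proved their conjecture that there are fewer than $n$.
For cubes, Kubica et al.~\cite{krrw} placed the maximum between $n/2-O(\sqrt n)$ and $4n/5$.
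Li, Pachocki, and Radoszewski~\cite{lpr} then showed that for every $j$ it lies between $n/(j-1)-O(\sqrt n)$ and $(n-1)/(j-1)$.
Tomita, Guo, and I~\cite{tgi} lowered the upper bound by a logarithmic term.

\paragraph*{Circular words.}
A word occurs in the circular word $[w]$ if it is a factor of a rotation of $w$.
Let $\CP_j(n)$ be the largest number of distinct $j$-th powers occurring in a circular word of length $n$, over any alphabet.

For squares, Amit and Gawrychowski~\cite{ag} obtained the coefficients $5/4$ from below and $3.14$ from above.
Charalampopoulos et al.~\cite{cmrrwz} improved them to $3/2$ and $9/5$, and Li and Song~\cite{ls} reported the upper bound $5/3$.
Hamai~\cite{hamai} closed the gap by proving $\CP_2(n)\le3n/2$, and asked for the optimal coefficient when $j\ge3$.
For these exponents, the linear results applied to $w$ and to $ww$ place it between $1/(j-1)$ and $2/(j-1)$.
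We know of no better earlier bounds.

\paragraph*{Our result.}
We answer the question for every exponent. Put
\[
 c_j=\frac{2j+1}{2j(j-1)}=\frac1{j-1}\Bigl(1+\frac1{2j}\Bigr).
\]

\begin{theorem}\label{thm:main}
Let $j\ge3$. Then $\CP_j(n)\le c_jn$ for every $n$. Moreover:
\begin{enumerate}
\item[(a)] If $j-1$ divides $n$, some binary circular word of length $n$ has at least $c_jn-5$ distinct $j$-th powers.
\item[(b)] If $j\ge4$ and $j-1$ does not divide $n$, then
\[
 \frac n{j-1}-O_j(\sqrt n)\le\CP_j(n)\le\frac n{j-1}.
\]
\item[(c)] If $n$ is odd, then $\CP_3(n)\le29n/50$.
\end{enumerate}
\end{theorem}

Hence $\limsup_n\CP_j(n)/n=c_j$.
Since $29/50<7/12=c_3$, the ratio $\CP_j(n)/n$ has no limit for any $j\ge3$.
For $j\ge4$ the theorem determines the asymptotics at every length: closing a word into a circle improves the coefficient exactly when $j-1$ divides $n$.

\paragraph*{Proof overview.}
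We bound the \emph{excess}, which is $j-1$ times the number of powers minus the length.
Deleting $j-1$ periods from a run of period $p$ removes $(j-1)p$ letters.
If it destroys at most $p$ powers, it does not decrease the excess, and it preserves the length modulo $j-1$.
We show that a suitably chosen run can be deleted in this way unless it is \emph{singular} (Lemma~\ref{lem:delete}).
Here we use that Lyndon roots are unbordered, a standard tool in the study of runs~\cite{runs}.
If the chosen run is singular, we cut the circle and apply the circuit count of~\cite{bl,lpr,tgi} (Lemma~\ref{lem:singular-max}).
Otherwise we delete until the word has the form $X^{j-1}Y^c$ with $XY$ and $YX$ almost equal.
Section~\ref{sec:blocks} treats these words by the Euclidean algorithm, as is usual for Sturmian words.

\section{Preliminaries}

\subsection{Words, runs, and powers}

We use the standard notions of period, primitive word, conjugate, and Lyndon word~\cite{lothaire}.
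Throughout, $j\ge3$ is fixed and \emph{power} means $j$-th power.
The \emph{root} of a power is its primitive root, taken up to conjugacy.
Its \emph{period} is the length of that root.
We write $x_+=\max\{x,0\}$.

Positions in bi-infinite words are integers, and $[s,e)=\{s,\dots,e-1\}$.
In $Z^\Z$ a copy of $Z$ occupies $[0,|Z|)$.
A \emph{$p$-interval} is an interval of length at least $p$ that has period $p$ and is maximal with this property.
A \emph{run} of period $p$ is a finite $p$-interval of length at least $jp$ whose first $p$ letters, its root, form a primitive word.

\begin{lemma}[Overlaps]\label{lem:fw}
A $p$-interval and a $q$-interval that are different sets share at most $p+q-2$ positions, and at most $p-1$ if $p=q$.
If a factor of length at least $p+q-1$ of a run of period $p$ has period $q$, then $p$ divides $q$.
\end{lemma}

\begin{proof}
By the theorem of Fine and Wilf~\cite{fw}, a word of length at least $p+q-\gcd(p,q)$ with periods $p$ and $q$ has period $\gcd(p,q)$.
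If the common part is this long, both intervals have period $\gcd(p,q)$, and they coincide by maximality.
The last assertion follows in the same way from primitivity.
\end{proof}

For a primitive word $Z$, let $g(Z)$ be the number of distinct powers of period less than $|Z|$ in $Z^\Z$.
Every other power in $Z^\Z$ has root $Z$.
By Lemma~\ref{lem:fw}, a run $J$ of $Z^\Z$ with period $r$ satisfies
\begin{equation}\label{eq:inner}
 |J|\le|Z|+r-2,\qquad (j-1)r\le|Z|-2 .
\end{equation}
The next fact is known; see~\cite{krrw}.

\begin{lemma}[One power per letter]\label{lem:letter}
Removing the first or last letter of a word destroys at most one distinct power.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that a power $x^j$ which is a proper prefix of $y^j$ occurs again in $y^j$.
If $j|x|\le(j-1)|y|$, it occurs at offset $|y|$.
Otherwise $j|x|>|x|+|y|$, so $x$ and $y$ have the same primitive root $z$, and $x^j$ occurs at offset $|z|$.
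\end{proof}

If $Z$ is primitive of length $p$, a factor of $Z^\Z$ of length $L$ contains exactly
\[
 s_p(L)=\sum_{i\ge1}\min\{p,(L+1-ijp)_+\}
\]
distinct powers of period $p$. In particular,
\[
 s_p(L)\le(L+1-jp)_+,\qquad s_p(L)\le p\lfloor L/(jp)\rfloor,\qquad s_p(L+jp)\le s_p(L)+p .
\]
The \emph{slack} of a run $R$ of period $p$ and length $L=jp+t$ is
\[
 \lambda(R)=L-2p+2-(j-1)s_p(L).
\]
The formula for $s_p$ gives
\begin{equation}\label{eq:slack}
 \lambda(R)=(j-2)(p-t-1)+1\ \text{ if }t<p,\qquad
 \lambda(R)\ge(L\bmod p)+2\ \text{ if }t\ge p .
\end{equation}

\subsection{Rauzy graphs}

Let $U_1,\dots,U_m$ be finite words.
Their Rauzy graph of order $\ell\ge0$ has their factors of length $\ell$ as vertices.
Each factor of length $\ell+1$ is an arc from its prefix to its suffix.
For a Lyndon word $z$, let $K_z$ be the number of orders $\ell\ge|z|-1$ for which all factors of $z^\Z$ of length $\ell+1$ are arcs.
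At each such order these arcs form a circuit.

We use two results of~\cite[Section~3]{tgi}, applied to the concatenation of the $U_i$ with new separating letters.
First, all these circuits are linearly independent as vectors of arc multiplicities.
Second, $K_z$ is at least $j-1$ times the number of distinct powers with root $z$ in the words $U_i$.
Directly from the definition, we also have $K_z\ge L-2|z|+2$ if some $U_i$ contains a factor of $z^\Z$ of length $L$.

\begin{lemma}[Circuits in a chain of words]\label{lem:rauzy}
Suppose that $U_i$ and $U_{i+1}$ have a common factor of length $o_i$ for $1\le i<m$. Then
\[
 \sum_zK_z\le\sum_{i=1}^m|U_i|-\sum_{i=1}^{m-1}o_i .
\]
\end{lemma}

\begin{proof}
The number of independent circuits of a graph is at most the number of arcs, minus the number of vertices, plus the number of components.
Summed over all orders, the first two terms telescope to $-1$.
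The graph of order $0$ has one component.
For $\ell\ge1$, the number of components is at most the number of $i$ with $o_{i-1}<\ell\le|U_i|$, where $o_0=0$.
Summing over $\ell$ gives the bound.
\end{proof}

\subsection{Almost commuting words}

A \emph{pair} $(X,Y)$ consists of two nonempty words with different last letters.
Let $v$ be the longest common prefix of $XY$ and $YX$.
It is also the longest common prefix of the infinite words $XX\cdots$ and $YY\cdots$.
The \emph{defect} of the pair is
\[
 d=|X|+|Y|-1-|v| ,
\]
and $d\ge1$ by the theorem of Fine and Wilf.
We use three elementary properties freely.
\begin{itemize}
\item The pairs $(A,Y)$ and $(YA,Y)$ have the same defect. If $|X|>|Y|$ and $d<|X|$, then $X$ has the form $YA$.
\item Replacing $Y$ by its primitive root leaves $v$ unchanged, so it lowers $d$ and $|Y|$ by the same amount.
\item Consequently, $Y$ is primitive if $d\le|Y|/2$. The same holds for $X$ if $d\le|X|/2$.
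\end{itemize}

\section{Deleting periods from runs}

\subsection{Configurations}

A \emph{configuration} $(W,\F)$ of length $n$ consists of a bi-infinite word $W$ with least period $n$ and a set $\F$ of powers that occur in $W$ and have period less than $n$.
Members of $\F$ may be longer than $n$.
The \emph{excess} is
\[
 E=(j-1)|\F|-n .
\]
For cubes, one family of configurations needs separate treatment.

\begin{definition}[Critical configuration]\label{def:critical}
Let $j=3$. Let $(X,Y)$ be a pair with lengths $p,q$ and defect $d$ such that $q<p<2q$ and $d\le q/2$.
A configuration of length $2p+q$ with $W=(X^2Y)^\Z$ is \emph{critical} if $\F$ contains a cube with root $X$ and a cube with root $Y$.
\end{definition}

A critical configuration has a member of period greater than $n/3$.
The upper bounds of Theorem~\ref{thm:main} will follow from the next statement, which we prove by induction on $n$.

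\begin{proposition}[Excess of a configuration]\label{prop:main}
If $j\ge4$, then $E\le n/(2j)$, and $E\le0$ unless $j-1$ divides $n$.
If $j=3$, then $E\le n/4$.
If $j=3$ and the configuration is not critical, then $E\le n/6$, and $E\le4n/25$ for odd $n$.
\end{proposition}

An \emph{$\F$-run} is a run of $W$ that contains a member of $\F$ with the same period as the run.
It is \emph{outer} if no other $\F$-run contains it.
Every occurrence of a member lies in an outer run.
We order the outer runs from left to right and count them up to translation by $n$.
The left and right \emph{overlaps} of an outer run are its intersections with the previous and next outer runs.
They may be empty.

\subsection{Regular and singular runs}

\begin{lemma}[Runs beside a periodic interval]\label{lem:beside}
Let $Z$ be primitive of length $z$, and let $I$ be a finite $q$-interval of $Z^\Z$ of length $z+\omega$.
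Let $J$ be a run of $Z^\Z$ with period $r$ that lies in no translate $I+iz$.
Then $(j-2)r<2q-1-\omega$.
If $\omega\ge0$, then also
\[
 r<\max\{q/(j-2),\ q-\omega\}.
\]
Thus, if $\omega\ge0$, every run of $Z^\Z$ has period at most $q$, with equality only for translates of $I$.
\end{lemma}

\begin{proof}
If $J$ contains a translate, then $z+\omega\le q+r-2$.
With~\eqref{eq:inner} this gives $(j-2)r\le q-4-\omega$, which implies both bounds.

Otherwise we may assume that $J$ starts in or after $I$ but before $I+z$, and ends after $I$ but before the end of $I+z$.
Lemma~\ref{lem:fw} gives $jr\le2(q+r-2)-\omega$, which implies the first bound.

Let $\omega\ge0$, let $e$ be the first position after $I$, and write $J=[e-\omega-\alpha,e+\beta)$.
Both $\omega+\alpha$ and $\omega+\beta$ are at most $q+r-2$, so
\begin{equation}\label{eq:ab}
 \alpha,\beta\ge(j-1)r-q+2 .
\end{equation}
Suppose that $(j-2)r\ge q$ and $r\ge q-\omega$.
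Then $\alpha,\beta>r$, so $J$ contains $e-q$ and $e+r$.
The letters at $e-q$ and $e$ differ, hence so do those at $e-q+r$ and $e+r$.
These two positions lie in $I+z$, a contradiction.

Finally, a run properly contained in a translate has period less than $q$ by Lemma~\ref{lem:fw}.
\end{proof}

Let $R=[0,L)$ be a run of $W$ with period $p$ and root $X=W[0,p)$.
The words $W$ and $X^\Z$ agree on $R$ and differ at $-1$ and at $L$.
An \emph{inner power} of $R$ is a power of period less than $p$ in $X^\Z$.

\begin{definition}[Singular run]
The run $R$ is \emph{singular} if, in $X^\Z$, some occurrence of an inner power contains $[-1,p)$ and some occurrence contains $[L-p,L+1)$.
Otherwise it is \emph{regular}.
\end{definition}

Let $R$ be singular, and write $P$ for its period.
The two occurrences lie in runs of $X^\Z$ longer than $P$.
By Lemma~\ref{lem:beside}, these are translates of a single run $I$.
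Let $q$ be the period of $I$, and write
\[
 |I|=P+\omega,\qquad P=kq+\rho,\qquad 0\le\rho<q .
\]
Then $k\ge j-1$ by~\eqref{eq:inner}, and $\rho>0$ because $X$ is primitive.
Since $I$ contains a power of period $q$ longer than $P$,
\begin{equation}\label{eq:omega}
 q-\rho\le\omega\le q-2 .
\end{equation}

The two translates of $I$ meet $R$ in a prefix and a suffix, called its \emph{head} and \emph{tail}.
Both are $q$-intervals of $W$.
Their lengths are $P+y$ and $P+y'$ with $0\le y,y'<\omega$.
The translates start at $y-\omega$ and at $L-P-y'$, so
\begin{equation}\label{eq:phase}
 L\equiv y+y'-\omega\pmod P .
\end{equation}
Let $r^*$ be the largest period of a run of $X^\Z$ lying in no translate of $I$, or $0$ if there is none.
Let $T$ be the factor of $X^\Z$ of length $P+q+r^*-2$ that starts where $I$ starts.
By Lemma~\ref{lem:fw}, $T$ contains $I$ and every inner power.

\begin{lemma}[Structure of a singular run]\label{lem:singular}
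With this notation, the following statements and their mirror images hold.
\begin{enumerate}
\item[(a)] $r^*\le\rho$ and $r^*<\max\{q/(j-2),q-\omega\}$.
\item[(b)] If a $p$-interval of $W$ with $p<P$ contains position $-1$ and the head of $R$, then $P<p+q$ and the interval meets $R$ in fewer than $p+\rho$ positions.
\item[(c)] If the interval in (b) is a singular run, its tail is the head of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\omega-y$ and $I=[-x,P+y)$.
For $-x\le i<y+\rho$ we have $X^\Z[i]=X^\Z[i+kq]=X^\Z[i-\rho]$.
Hence $V=[-x-\rho,y+\rho)$ has period $\rho$ in $X^\Z$.

(a) The second bound is Lemma~\ref{lem:beside}.
Suppose that a run $J$ of period $r>\rho$ lies in no translate of $I$.
Then $r<q$, so $J$ contains no translate.
We may write $J=[-x-\alpha,y+\beta)$ with $\alpha,\beta$ satisfying~\eqref{eq:ab}.
By Lemma~\ref{lem:fw},
\[
 |J\cap V|=\omega+\min\{\alpha,\rho\}+\min\{\beta,\rho\}\le r+\rho-2 .
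\]
As $|J|\ge3r$, one of $\alpha,\beta$ exceeds $\rho$, say $\beta$.
Then~\eqref{eq:omega} gives $\min\{\alpha,\rho\}\le r-q+\rho-2<\rho$.
Thus $\alpha<2r-q$, contrary to~\eqref{eq:ab}.

(b) Let the interval meet $R$ in $[0,o)$, and put $D=P-p$.
It differs from the head, so $P+y\le p+q-2$.
Hence $P<p+q$, and~\eqref{eq:omega} gives $D\le x+\rho-2$.
In $X^\Z$ the interval $[-D,o-p)$ has period $D$, while
\[
 X^\Z[-1]\ne W[-1]=W[p-1]=X^\Z[-1-D].
\]
If $o-p\ge\rho$, then $[-D,\rho)\subseteq V$ has periods $D$ and $\rho$.
It follows that $V$ has period $\gcd(D,\rho)$.
This is impossible, since $V$ contains $-1$ and $-1-D$.

(c) The shorter run contains a factor of period $q$ and length $P>p$, and $q<p$ by (b).
By Lemma~\ref{lem:beside}, the period of its tail is at most $q$.
This tail ends at $o\ge P$ and starts no later than $o-p<\rho$.
It therefore shares more than $P-\rho\ge2q$ positions with the head of $R$, and Lemma~\ref{lem:fw} applies.
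\end{proof}

The \emph{weight} of a regular outer run is its period.
The weight of a singular outer run is the period $q$ of its head.
By Lemmas~\ref{lem:fw} and~\ref{lem:beside}, a run properly contained in an outer run has period at most the weight of that outer run.
Hence
\begin{equation}\label{eq:weight}
 \text{an $\F$-run whose period exceeds every weight is outer and singular.}
\end{equation}

\subsection{A regular run of maximum weight}

In this subsection $R=[0,L)$ is a regular outer run of maximum weight.
It has period $p$, root $X$, and length $L=jp+t$.
Its left and right overlaps have lengths $o$ and $o'$.

\begin{lemma}[An unbordered conjugate]\label{lem:unbordered}
We have $o,o'<2p$.
There is an unbordered conjugate $z$ of $X$ such that each overlap either does not contain $z$ or has length at most $p+t$.
\end{lemma}

\begin{proof}
Call an overlap \emph{wide} if the neighbouring run is singular, has period greater than $p$, and has its head or tail inside the overlap.
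An overlap that is not wide has a period less than $p$ or is shorter than $p$.
Indeed, it lies in a different interval of period at most $p$, namely the neighbour itself or its head or tail.
Such an overlap contains no unbordered conjugate of $X$, and is therefore shorter than $2p$.
If neither overlap is wide, take any Lyndon conjugate of $X$.

Suppose that the right overlap is wide, and let $P,q,\rho$ belong to the right neighbour.
Lemma~\ref{lem:singular}(b) gives $q<p$ and $o'<p+\rho<2p$.
Shift positions so that this overlap is $[0,o')$.
In the periodic extension of $R$, the neighbour's head extends to a $q$-interval $[0,h)$ with $P\le h\le p+q-2$.

Order the alphabet so that, in this extension, the letter at $h$ is smaller than the letter at $h-q$.
For $0\le i\le h-q$, the infinite suffix at $i+q$ is then smaller than the suffix at $i$.
So the Lyndon conjugate $z$ for this order occurs exactly at the positions $\zeta+p\Z$, where
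\[
 p>\zeta>h-q\ge q+\rho>2\rho .
\]
Thus $[0,p+2\rho)$ does not contain $z$.
This finishes the proof unless the left overlap is also wide.

If both are wide, assume by symmetry that the left neighbour has remainder at most $\rho$, so that $o<p+\rho$.
If $o'\le p+t$, use the conjugate constructed from the left overlap.
Otherwise $R$ starts at a position congruent modulo $p$ to $\tau=o'-p-t$, and $0<\tau<\rho$.
The left overlap is then a copy of $[\tau,\tau+o)\subseteq[0,p+2\rho)$, so neither overlap contains $z$.
\end{proof}

For $1\le e\le j-1$, \emph{deleting $e$ periods} from $R$ gives the word $W'=(W[ep,n))^\Z$.
Note that $n>(j-1)p$ by~\eqref{eq:inner}.
The factor
\[
 U=W[ep,\ n+L-ep)
\]
begins and ends with $W[0,L-ep)$.
It therefore has period $n-ep$ and is a factor of $W'$.
Let $\F'$ consist of the members of $\F$ that occur in $U$.
The other members are \emph{lost}.

\begin{lemma}[Deletion]\label{lem:delete}
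Deleting $j-1$ periods from $R$ loses at most $p$ members.
If $j=3$ and $2t+2\le p$, deleting one period loses at most $p/2$ members.
\end{lemma}

\begin{proof}
Choose $\ell,\ell'$ between $L-ep$ and $L$, with $\ell\ge o$ and $\ell'\ge o'$, so that every inner power occurs in the prefix of $R$ of length $\ell$ or in its suffix of length $\ell'$.
Every member then occurs in $W[L-\ell',n+\ell)$ or is a power of period $p$ in $R$.
By Lemma~\ref{lem:letter}, the number of lost members is at most
\begin{equation}\label{eq:lost}
 \min\{t+1,p\}+\ell+\ell'-2(L-ep).
\end{equation}

Let $e=j-1$, so that $L-ep=p+t$.
If no occurrence of an inner power contains $[-1,p)$, then every inner power occurs in the prefix of length $2p-1$.
Since $R$ is regular, this or its mirror image holds.
Therefore, if $o,o'\le p+t$, we can take one of $\ell,\ell'$ equal to $p+t$ and the other equal to $\max\{p+t,2p-1\}$.
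Then~\eqref{eq:lost} equals $p$.

Otherwise, take $z$ from Lemma~\ref{lem:unbordered}, and let $\zeta\in[0,p)$ be its position.
Some overlap is longer than $p+t$ and does not contain $z$, so $\zeta>t$.
Put
\[
 \ell=p+\zeta-1,\qquad \ell'=2p+t-\zeta-1 .
\]
These are the lengths of the longest prefix and suffix of $R$ without $z$.
Hence $\ell\ge o$ and $\ell'\ge o'$.

An inner power does not contain $z$, so it has an occurrence in $[\zeta-p+1,\zeta+p-1)$.
This occurrence cannot contain $[-1,p+t+1)$, since $R$ is regular.
So it lies in $[0,\ell)$ or in $[\zeta-p+1,p+t)$, and the latter is a copy of the suffix of length $\ell'$.
Now~\eqref{eq:lost} equals $p-1$.

Finally let $j=3$ and $e=1$.
By~\eqref{eq:inner}, inner powers have length at most $3p/2-3$.
We can take $\ell'=2p+t$ and $\ell=\max\{2p+t,\lfloor5p/2\rfloor-4\}$.
Then~\eqref{eq:lost} is at most $\max\{t+1,p/2-3\}\le p/2$.
\end{proof}

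\subsection{A singular run of maximum weight}

\begin{lemma}[Cutting the circle]\label{lem:cut}
Let $o$ be the length of any overlap between consecutive outer runs.
Let $\mathcal B$ be a set of singular outer runs whose left and right overlaps lie in their heads and tails, respectively.
Let $\mathcal C$ be a set of other outer runs with different roots, each containing every member of $\F$ with its root.
Then
\[
 E\le o-\sum_{R\in\mathcal C}\lambda(R)-\sum_{R\in\mathcal B}\bigl(P_R-q_R-r^*_R+\lambda(R)\bigr).
\]
Moreover, $P_R-q_R-r^*_R\ge(j-2)q_R$ for $R\in\mathcal B$.
\end{lemma}

\begin{proof}
List the outer runs as $R_1,\dots,R_m$, with right overlaps $o_1,\dots,o_m$ and $o_m=o$.
Then $n\ge\sum_i(|R_i|-o_i)$.
Let $U_i$ be the word $T$ of $R_i$ if $R_i\in\mathcal B$, and $R_i$ itself otherwise.
Since $T$ contains the head and the tail, Lemma~\ref{lem:rauzy} applies with these $o_i$.

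A member that occurs in no $U_i$ is one of the $s_P(|R|)$ powers of period $P$ in some $R\in\mathcal B$.
Such a run therefore contributes
\[
 |T|+(j-1)s_P(|R|)=|R|-\bigl(P-q-r^*+\lambda(R)\bigr)
\]
in place of $|R|$.
For the root $z$ of a run $R\in\mathcal C$, we have $K_z\ge|R|-2|z|+2$.
This exceeds $j-1$ times the number of members with root $z$ by at least $\lambda(R)$.
Adding these contributions proves the inequality.
The last assertion follows from $r^*\le\rho$ and $k\ge j-1$.
\end{proof}

\begin{lemma}[Excess in the singular case]\label{lem:singular-max}
Suppose that a singular outer run has maximum weight.
Then $E\le0$ if $j\ge4$, and $E\le3n/20$ if $j=3$.
\end{lemma}

\begin{proof}
Let $R=[0,L)$ be any singular outer run of maximum weight $q$, with period $P$ and head $[0,h)$.
We claim that its left overlap $[0,o)$ satisfies $o\le2q-2$, or else the left neighbour is singular and its tail is the head of $R$.

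If the neighbour has period at most $q$, apply Lemma~\ref{lem:fw} to it and the head.
Otherwise it is singular, with a tail $[o-h',o)$ of period $q'\le q$.
There are four cases.
\begin{itemize}
\item If $o<h$ and $o\le h'$, Lemma~\ref{lem:fw} gives $o\le2q-2$.
\item If $h'<o<h$, apply the mirror image of Lemma~\ref{lem:singular}(b) to the neighbour and the $q$-interval $[0,h)$. It gives $o\le q+q'-2$.
\item If $h\le o<h'$, the head lies in the tail, so they coincide by Lemma~\ref{lem:fw}.
\item If $o\ge\max\{h,h'\}$, the two runs have different periods, and Lemma~\ref{lem:singular}(c) applies.
\end{itemize}
This proves the claim, and the mirror claim holds on the right.
In particular, every such run may be placed in $\mathcal B$.

Suppose first that one such run $R$ has an overlap of length at most $2q-2$.
Lemma~\ref{lem:cut} with $\mathcal B=\{R\}$ gives $E<(4-j)q-\lambda(R)$.
This settles $j\ge4$.
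Let $j=3$.
The runs $R$ and $R+n$ share fewer than $P$ positions.
These lie in a tail and a different head, so there are fewer than $q$ of them.
By~\eqref{eq:slack}, $L\ge4P-\lambda(R)$.
Hence $n\ge7q-\lambda(R)$ and $E\le n/7$.

Otherwise every such run shares its head and its tail with its neighbours.
Take two consecutive ones, $R_1$ and $R_2$, numbered so that their remainders satisfy $\rho_1\le\rho_2$.
They overlap in at least a full period, so they are not translates of each other.
Let $P,\omega,y,y',r^*$ belong to $R_1$, and put $w=y+y'-\omega<q$.
By~\eqref{eq:slack} and~\eqref{eq:phase}, $\lambda(R_1)\ge w_+$.
The shorter overlap of $R_1$ has length at most $P+(\omega+w)/2$.
Lemma~\ref{lem:cut} with $\mathcal B=\{R_1,R_2\}$ gives
\[
 E\le\omega/2+r^*+(3-j)q .
\]
If $j\ge4$, Lemma~\ref{lem:singular}(a) gives $\omega/2+r^*<q$, so $E<0$.
If $j=3$, then $E\le q/2+\rho_1$.
In this case $R_i$ has length at least $3P_i$ and overlaps shorter than $P_i+q$.
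Thus $n\ge\sum_{i=1}^2(2P_i-q)\ge6q+4\rho_1$, and $E\le3n/20$ because $\rho_1<q$.
\end{proof}

\section{Words with two blocks}\label{sec:blocks}

\subsection{Powers inside the blocks}

Let $(X,Y)$ be a pair with lengths $p>q$ and defect $d<q$, so that $|v|\ge p$.
In $W=(X^bY^c)^\Z$ with $b,c\ge1$, the words $X^bv$ and $Y^cv$ occupy $p$-intervals and $q$-intervals.
We call them \emph{blocks}.
Consecutive blocks meet in an occurrence of $v$.

\begin{lemma}[Two blocks]\label{lem:blocks}
\begin{enumerate}
\item[(a)] If $j\ge4$, a run of $W$ that lies in no block contains no block, and its period $r$ satisfies $2r<d$.
\item[(b)] If $d\le q/2$, every run of $W$ lies in a block, and every power of period less than $q$ in $Y^\Z$ occurs in $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A run $J$ of period $r$ that lies in no block contains the intersection of two consecutive blocks.

If $J$ contains no block, Lemma~\ref{lem:fw} gives
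\[
 jr\le(p+r-2)+(q+r-2)-|v|,\qquad |v|\le q+r-2 .
\]
Thus $(j-2)r\le d-3$ and $r\ge p+1-d$, which forces $d>p/2$.

Suppose that $J$ contains a block of period $\pi$ but neither adjacent block, and let $\pi'$ be the other period.
The contained block has length at most $\pi+r-2$, so $r>p$.
Also $jr\le(\pi+r-2)+2(\pi'+r-2-|v|)$, that is, $(j-3)r\le2d-\pi-4$.
This is impossible if $j\ge4$ or $d\le q/2$.

If $J$ contains two consecutive blocks, then $r>bp$ and $r>cq$, contrary to~\eqref{eq:inner}.
This proves (a) and the first part of (b).

Let $d\le q/2$, so that $Y$ is primitive, and put $a=p-q$.
Suppose that a power of period $r<q$ in $Y^\Z$ does not occur in $v$.
Then it has an occurrence containing $[-1,|v|-q)$.
The interval $[0,|v|-q)$ has period $a$, and its length $a+q-1-d$ is at least $a+r$ by~\eqref{eq:inner}.
Hence $r$ divides $a$, and
\[
 Y^\Z[-1]=Y^\Z[a-1]=Y^\Z[p-1].
\]
So $X$ and $Y$ have the same last letter, a contradiction.
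\end{proof}

\begin{corollary}[One Euclidean step]\label{cor:euclid}
Let $p>q$ and $d\le q/2$.
Every power counted by $g(XY)$ is counted by $g(X)$ or is a power of period $q$ in $Yv$.
Hence
\[
 g(XY)\le g(X)+s_q(p+2q-1-d)-s_q(p+q-1-d).
\]
\end{corollary}

\begin{proof}
The words $X$, $Y$, and $XY$ are primitive since $d\le q/2$.
Apply Lemma~\ref{lem:blocks}(b) with $b=c=1$.
The block $Xv$ is too short for a power of period $p$, and $v$ occurs in $X^\Z$.
\end{proof}

\subsection{Estimates from the induction hypothesis}

For the rest of this section, assume Proposition~\ref{prop:main} for all lengths less than $n$.
For a primitive word $Z$ of length $z<n$, it gives
\begin{equation}\label{eq:ih}
 (j-1)g(Z)\le\Bigl(1+\frac1{2j}\Bigr)z\le\frac98z\quad(j\ge4),\qquad
 g(Z)\le\frac58z\quad(j=3).
\end{equation}
For $j=3$ it also gives $g(Z)\le7z/12$ if no run of $Z^\Z$ has period greater than $z/3$.

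\begin{lemma}[Words close to a power]\label{lem:estimates}
\begin{enumerate}
\item[(a)] Let $j=3$, and let $(X,Y)$ be a pair with defect $d$ such that $XY$ is primitive and shorter than $n$. Then $g(XY)\le\max\{|X|,|Y|\}+d/2$.
\item[(b)] Let $(Z,A)$ be a pair with lengths $z,a$ and defect $d$, where $Z$ is primitive and $z<n$. If $j\ge4$, then
\[
 (j-1)g(Z)\le(1-1/j)z+9a/4+d .
\]
If $j=3$ and $z>2a$, then $g(Z)\le z/3+5a/6+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the lengths be $p\ge q$, and use induction on $p+q$.
If $d>q/2$, then~\eqref{eq:ih} gives $g(XY)\le p+q/4\le p+d/2$.
Otherwise $p>q$ and $X=YA$.
Corollary~\ref{cor:euclid} gives $g(XY)\le g(YA)+\min\{q,p-q\}$.
By induction, $g(YA)\le\max\{q,p-q\}+d/2$.

(b) We may assume that $A$ is primitive, and we use induction on $z$.
If $d<z$, then $Z^\Z$ has an $a$-interval $I=[0,z+a-1-d)$.
By Lemma~\ref{lem:beside}, every run of $Z^\Z$ has period less than $a+d$.
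This is also true, trivially, if $d\ge z$.

Suppose that $z'=z-ja\ge\max\{3a/2+d,\ a+2d\}$.
Then $Z=A^jZ'$, the pair $(Z',A)$ has defect $d$, and $Z'$ is primitive.
Put
\[
 \ell=|I|-ja\ge\max\{5a/2,\ 2a+d\}-1 .
\]
The word $Z^\Z[ja,z+\ell)$ is a factor of $(Z')^\Z$.
It contains a copy of each run lying in no translate of $I$, since such a run meets a translate in fewer than $\ell$ positions.
It also contains each power of period less than $a$ in $I$, since these have length at most $3a/2-3$.
At most $a$ powers of period $a$ are missing, and all periods are less than $z'$.
Hence
\begin{equation}\label{eq:step}
 g(Z)\le g(Z')+a .
\end{equation}

Let $j\ge4$.
If $z>(j+3/2)a+2d$, apply~\eqref{eq:step} and induction.
Otherwise $3z/(2j)\le9a/4+d$, and~\eqref{eq:ih} gives the bound.

Let $j=3$ and $d>a/2$.
If $z>10a/3+4d$, then~\eqref{eq:step} applies with $z'>2a$, and induction gives the bound.
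Otherwise $7z/12\le z/3+5a/6+d$.
So we are done unless some run has period greater than $z/3$.
In that case $z<3(a+d)$, and
\[
 g(Z)\le z/3+7z/24\le z/3+7(a+d)/8\le z/3+5a/6+d .
\]

Finally let $j=3$ and $d\le a/2$.
Write $z=ma+a'$ with $0\le a'<a$.
Removing copies of $A$ one at a time gives $Z=A^mB$, where $(A,B)$ is a pair of defect $d$ and $|B|=a'>0$.
Repeated use of Corollary~\ref{cor:euclid} gives
\[
 g(Z)\le g(AB)+s_a(z+a-1-d).
\]
The last term is at most $z/3-2(a-a')/3$ if $m\equiv2\pmod3$, and at most $z/3-a'/3$ otherwise.
It thus suffices to prove
\[
 g(AB)\le5a/6+d+\mu,\qquad\mu=\min\{a'/3,\ 2(a-a')/3\}.
\]
For $a'\le a/2$ this follows from~\eqref{eq:ih}.
For $a/2\le a'\le3a/4$ it follows from (a), as $\mu\ge a/6$.
For $a'>3a/4$ and $d>a'/2$ it again follows from (a), as $d/2>a/6$.
In the remaining case, Corollary~\ref{cor:euclid} and~\eqref{eq:ih} give
\[
 g(AB)\le g(A)+a-a'\le5a/8+a-a'\le5a/6+\mu .\qedhere
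\]
\end{proof}

We apply this lemma to a pair $(X,Y)$ with lengths $q<p<2q$ and defect $d\le q/2$, where $p<n$.
Write $X=YA$ and $a=|A|=p-q$.
Both $(Y,A)$ and $(AY,A)$ have defect $d$, and $AY$ is conjugate to $X$.
Hence
\begin{align}
 (j-1)g(X)&\le(1-1/j)p+9a/4+d &&(j\ge4),\label{eq:g4}\\
 g(X)&\le\min\{q+d/2,\ p/3+5a/6+d\} &&(j=3).\label{eq:g3}
\end{align}

\subsection{Critical configurations}

\begin{lemma}[Excess of a critical configuration]\label{lem:critical}
Let $(W',\F')$ be critical of length $n'=2p+q\le n$.
Its excess is at most $n'/4$ and at most $7(n'+2p)/51$.
If it arises by deleting two periods from a regular outer run of maximum weight, that run has period at least $p$.
\end{lemma}

\begin{proof}
Put $a=p-q$.
The blocks $X^2v$ and $Yv$ contain $q-d$ cubes of period $p$ and $a-d\ge1$ cubes of period $q$, respectively.
By Lemma~\ref{lem:blocks}(b), all other members are counted by $g(X)$.
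So the excess is at most $2g(X)-q-4d$.
By~\eqref{eq:g3}, it is at most
\[
 \min\{q,\ (7a-q)/3\}.
\]
We have $n'=3q+2a$ and $n'+2p=5q+4a$.
Both bounds follow by using the first term for $a\ge4q/7$ and the second for $a\le4q/7$.

Suppose that the configuration arises from $(W,\F)$ by a deletion from a run of period less than $p$.
A cube with root $X$ occurs in the common factor $U$ of $W$ and $W'$.
By~\eqref{eq:weight}, the run $R^*$ of period $p$ containing this occurrence in $W$ is singular.
It does not contain all of $U$, because $U$ contains a cube of period $q>p/2$.
Hence $R^*$ begins where a block $X^2v$ of $W'$ begins, or ends where one ends.

At that end, $v$ is a $q$-interval of $X^\Z$.
Singularity gives a run of $X^\Z$ that extends outside this interval and meets it in at least $p$ positions.
However, $X^\Z$ has an $a$-interval of length $p+a-1-d\ge p$.
By Lemma~\ref{lem:beside} the run has period at most $a$, so it meets $v$ in at most $q+a-2<p$ positions.
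This is a contradiction.
\end{proof}

\subsection{The last deletion}

A deletion fails to produce a configuration when a surviving member has the root of the new word itself.
We handle this case directly.

\begin{lemma}[The last deletion]\label{lem:last}
Let $(W,\F)$ have length $n$, and let $R$ be a regular outer run of maximum weight.
Suppose that deleting $j-1$ periods from $R$ gives a word $W'$ of least period $q$, and that $\F'$ has a member of period $q$.
Then Proposition~\ref{prop:main} holds for $(W,\F)$.
\end{lemma}

\begin{proof}
Let $R$ have period $p$, root $X$, and length $jp+t$.
Then $W=(X^{j-1}Y^c)^\Z$ with $Y$ primitive of length $q$, and $n=(j-1)p+cq$.
By the maximality of $R$, $(X,Y)$ is a pair with $|v|=p+t$.
Hence $d=q-1-t$ and $p\ne q$.
The factor $U=Y^cv$ is an $\F$-run, which we call $S$.
Put $s=s_q(|S|)$.
Lemma~\ref{lem:delete} gives
\begin{equation}\label{eq:crude}
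 E\le(j-1)\bigl(s+g(Y)\bigr)-cq .
\end{equation}

\paragraph*{Case 1: $q>p$.}
By~\eqref{eq:weight}, $S$ is outer and singular, of some weight $u\le p$.
Let $y,y',\omega$ belong to $S$.
If its prefix $v$ contained its head, Lemma~\ref{lem:singular}(b) would give $q+y\le|v|<q+u$.
Then $|S|$ would be congruent modulo $q$ to a number in $[y,u)$.
By~\eqref{eq:phase} it is also congruent to a number strictly between $-u$ and $y$.
This is impossible since $2u<q$.
So $v$ lies in the head, and likewise in the tail.
In particular $|v|<q+u$, and Lemma~\ref{lem:fw} gives $t<u<p$.

Let $j=3$, so that $c\ge2$.
If $c=2$, then $s\le u$.
If $c\ge3$, then $s\le q\lfloor(c+1)/3\rfloor$.
In both cases $2s\le(c-1)q$.
By~\eqref{eq:crude} and~\eqref{eq:ih}, $E\le q/4\le n/8$.

Let $j\ge4$.
Any further outer run contains one of the two intersections of $R$ and $S$.
Its period $r$ satisfies $jr\le(p+r-2)+(q+r-2)-|v|$, so $2r<q$.
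Since $u+r<q$, it meets $S$ inside the head or tail.
Thus we may take $\mathcal B=\{S\}$ in Lemma~\ref{lem:cut}.

Every other outer run meets $R$ in at least $p$ positions.
So it does not have period $p$, and if it is singular it does not have weight $p$.
It therefore contains no power of period $p$, and we may take $\mathcal C=\{R\}$.
Cutting at an overlap of $R$ and using Lemma~\ref{lem:unbordered} and~\eqref{eq:slack}, we obtain
\[
 E\le(2p-1)-\bigl(2(p-t)-1\bigr)-2u<0 .
\]

\medskip
From now on $q<p$. Write $X=YA$ and $a=p-q$.
If $d\le q/2$, Lemma~\ref{lem:blocks}(b) gives $|\F|\le(q-d)+s+g(X)$, that is,
\begin{equation}\label{eq:fine}
 E\le(j-1)\bigl(g(X)-a-d\bigr)-\bigl(cq-(j-1)s\bigr).
\end{equation}
If $p<2q$, then $|S|<(c+3)q$, so $s\le q\lfloor(c+2)/j\rfloor$. This implies
\begin{equation}\label{eq:sY}
 s\le q\lfloor c/(j-1)\rfloor\qquad\text{for }p<2q\text{ and }c\ge j-1 .
\end{equation}

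\paragraph*{Case 2: $j\ge4$ and $d>q/2$.}
Here $t\le(q-3)/2$.
By Lemma~\ref{lem:blocks}(a), $S$ is outer, and any further outer run has period $r<d/2$.
So we may put $R$ in $\mathcal C$, with $\lambda(R)\ge2(p-t)-1$.

If there is a further outer run, take one adjacent to $S$.
Its overlap $o$ with $S$ satisfies $p+t\le o\le q+r-2$.
Hence $t<r<(q-t)/2$, and Lemma~\ref{lem:cut} gives
\[
 E\le q+r-1-2(p-t)<(3t-q)/2<0 .
\]

Otherwise we may also put $S$ in $\mathcal C$.
Indeed, Lemma~\ref{lem:beside}, applied to $v$ in $X^\Z$, shows that every power of period $q$ in $R$ occurs in $v$.
Cutting at $v$ gives $E\le3t+1-p-\lambda(S)$.
This is negative if $2a\ge q$.
If $2a<q$, then $|S|=(c+1)q+w$ with $w=a+t<q$, and $c\ge j-1$.
For $c\ge j$ we have $\lambda(S)\ge w$, so $E\le2t+1-p<0$.
For $c=j-1$ we have $\lambda(S)\ge2(q-w)-1$, so $E\le5t+a+2-3q<0$.

\paragraph*{Case 3: $j\ge4$, $d\le q/2$, and $p\ge2q$.}
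As $X\ne Y^2$, we have $a>q$.
Apply Corollary~\ref{cor:euclid} to the pair $(A,Y)$.
Every inner power of $R$ is then counted by $g(A)$ or is a power of period $q$ in $S$.
So~\eqref{eq:fine} holds with $g(A)$ in place of $g(X)$.
Since $\lambda(S)\ge1$, we have $(j-1)s\le cq+a$.
Hence $E\le9a/8-(j-1)a+a<0$.

\paragraph*{Case 4: $j\ge4$, $d\le q/2$, and $p<2q$.}
Here $c\ge j-2$.
Combining~\eqref{eq:fine} with~\eqref{eq:g4} gives
\[
 E\le(1-1/j)p-(j-13/4)a-\bigl(cq-(j-1)s\bigr).
\]
If $j-1$ divides $c$, then it divides $n$, and~\eqref{eq:sY} gives
\[
 E\le(1-1/j)(p-a/2)=\frac{(j-1)(p+q)}{2j}\le\frac n{2j}.
\]
If $c\ge j$ and $j-1$ does not divide $c$, then $cq-(j-1)s\ge q$.
Thus $E\le(17/4-j)a-p/j<0$.

If $c=j-2$, then $s=a-d$, and~\eqref{eq:fine} gives $E\le(j-1)g(X)-2q-6d$.
By~\eqref{eq:ih}, this is negative if $a\le q/2$ or $d>a/2$.
Otherwise apply Corollary~\ref{cor:euclid} to $(Y,A)$.
Since $q+2a<4a$, it gives $g(X)\le g(Y)$, and so $E\le9q/8-2q<0$.

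\paragraph*{Case 5: $j=3$ and $2t+2\le p$.}
Delete one period from $R$ instead of two.
This gives $(XY^c)^\Z$, whose least period is $n''=p+cq$ because the pair $(Y^cX,Y)$ has defect $d<n''/2$.
The surviving members occur in a word of length $n''+2p+t<3n''$, so they form a configuration.
By Lemma~\ref{lem:delete}, its excess is at least $E$.

If $c=1$, then $E\le(p+q)/4$ by induction.
Since $S$ contains a cube, $p+t\ge2q$, and hence $p>4q/3$.
This gives $E\le7n/44<4n/25$.

If $c\ge2$, Lemma~\ref{lem:beside}, applied to the block $Y^cv$, shows that all runs of the new word have period at most $q\le n''/3$.
The new configuration is not critical, so $E\le(p+cq)/6$.
This is at most $4n/25$ if $cq\le23p$.
If $cq>23p$, then $s\le(cq+2p)/3$, and~\eqref{eq:crude} and~\eqref{eq:ih} give $E<0$.

\paragraph*{Case 6: $j=3$ and $2t+1\ge p$.}
Here $d\le q/2$ and $p<2q$.
If $c=1$, the configuration is critical, and Lemma~\ref{lem:critical} gives $E\le n/4$.
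If $c$ is even, then $n$ is even, and~\eqref{eq:fine}, \eqref{eq:sY}, and~\eqref{eq:g3} give
\[
 E\le2(p/3+5a/6-a)=(p+q)/3\le n/6 .
\]
If $c\ge3$ is odd, then~\eqref{eq:fine}, \eqref{eq:sY}, and~\eqref{eq:ih} give $E\le5p/4-2a-q\le p/4\le n/8$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Assume the proposition for all smaller lengths.
If $\F$ is empty, then $E<0$.
Otherwise choose an outer run $R$ of maximum weight.
If it is singular, Lemma~\ref{lem:singular-max} gives the result.

Let $R$ be regular with period $p$, and delete $j-1$ periods from it.
Put $n'=n-(j-1)p$, and let $m$ be the least period of $W'$.
It divides $n'$.
If $\F'$ has a member of period $m$, apply Lemma~\ref{lem:last}.
Otherwise $(W',\F')$ is a configuration of length $m$.
Let $E'$ be its excess.
Lemma~\ref{lem:delete} gives
\[
 E\le E'-(n'-m).
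\]
If $m<n'$, then $E<0$, because $E'\le m/4$ and $n'-m\ge m$.

If $m=n'$, then $E\le E'$ and $n'\equiv n\pmod{j-1}$.
All the bounds pass from $E'$ to $E$, unless $j=3$ and $(W',\F')$ is critical.
In that case Lemma~\ref{lem:critical} gives $E\le7(n'+2p)/51=7n/51<4n/25$.
\end{proof}

\subsection{Upper bounds}

Let $w=u^k$ have length $n$, where $u$ is primitive of length $m$.
Let $N$ be the number of distinct powers in $[w]$.
Exactly $m\lfloor k/j\rfloor$ of them have period $m$.
The others, together with $u^\Z$, form a configuration of length $m$ with some excess $E$.
Since $k-(j-1)\lfloor k/j\rfloor\ge1$,
\[
 (j-1)N-n=E+m+(j-1)m\lfloor k/j\rfloor-km\le E .
\]

Let $j\ge4$.
Proposition~\ref{prop:main} gives $E\le n/(2j)$, so $N\le c_jn$.
If $j-1$ does not divide $n$, it does not divide $m$.
Then $E\le0$ and $N\le n/(j-1)$.

Let $j=3$.
If $k\ge2$, then $E\le m/4\le n/8$.
If $k=1$, every cube in $[w]$ has period at most $n/3$, so the configuration is not critical.
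In both cases $E\le n/6$, and $E\le4n/25$ for odd $n$.
These inequalities give $N\le7n/12$ and $N\le29n/50$, respectively.

\subsection{Lower bounds}

Li, Pachocki, and Radoszewski~\cite[Section~5]{lpr} give, for every $m$, a binary word of length $(j-1)(m^2+3m)/2+m+1$ with at least $m(m+1)/2$ distinct powers.
Padding the longest such word that fits into length $n$ proves the lower bound in Theorem~\ref{thm:main}(b).

For part (a), we close two blocks of the kind used in their construction into a circle.
Let $n=(j-1)m$.
If $m\le4$, then $c_jn<5$ and there is nothing to prove.
Otherwise write $m=2k+2+e$ with $k\ge1$ and $e\in\{1,2\}$, and put
\[
 X=0^{k+e}1,\qquad Y=0^k1,\qquad w=X^{j-1}Y^{j-1}.
\]
The word $w^\Z$ contains $0^k1X^{j-1}0^k$ and $0^k1Y^{j-1}0^k$.
These factors contain $k+1-e$ powers with root $X$ and $k+1$ powers with root $Y$.
There are also $\lfloor(k+e)/j\rfloor$ powers with root $0$.
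All of them have length at most $j(k+e+1)\le n$, so they occur in $[w]$.
Since $c_jn=m+m/(2j)$, their number falls short of $c_jn$ by at most
\[
 2e+\frac{k+1+e/2}{j}-\frac{k+e-j+1}{j}<5 .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

Together with the results of~\cite{cmrrwz,hamai} for squares, Theorem~\ref{thm:main} gives the optimal leading coefficient in circular words for every integer exponent.
The sequence begins $3/2$, $7/12$, $3/8$, $11/40$.
Squares are the only exception to the formula for $c_j$, which would give $5/4$.

One asymptotic case remains open.
For cubes in words of odd length, our bounds place the coefficient between $1/2$ and $29/50$, and we have not determined it.
What is its value?
For $j\ge4$, one may also ask for the order of $n/(j-1)-\CP_j(n)$ when $j-1$ does not divide $n$.

\section*{Use of generative AI}
The results and text of this paper were produced by an AI language model.
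The proofs use no computer calculations and have not been independently refereed.

\end{document}
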